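\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\OO{\mathcal{O}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bl}{Bl}

\title{Varieties not dominated by finite complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
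In every positive characteristic we exhibit a smooth projective threefold whose \'etale homotopy type receives no map of nonzero degree from a closed manifold. We also show that the $\ell$-adic homotopy type of a smooth projective variety need not be a retract of the $\ell$-completion of any finite CW complex.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a prime $p$ and put $k=\overline{\FF}_p$. The letter $\ell$ always denotes a prime different from $p$. For a variety $Y$ over $k$, write $\widehat Y$ for its profinite \'etale homotopy type and $\widehat Y_\ell$ for the pro-$\ell$ completion. We say that a proper variety $Y$ of dimension $d$ is \emph{dominated by a finite complex} if there are a finite CW complex $K$ and a map $K\to\widehat Y$ such that
\[
H^{2d}(Y,\QQ_\ell)\longrightarrow H^{2d}(K,\QQ_\ell)
\]
is nonzero for some $\ell$. By Thom's theorem \cite{Thom}, it is the same to ask that some closed oriented $2d$-manifold map to $\widehat Y$ with nonzero $\ell$-adic degree. Our main theorem says that this can fail.

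\begin{theorem}\label{thm:main}
Let $C$ be a smooth projective curve of genus $g\geq2$ over $k$ whose Jacobian is simple and has $p$-rank one. Let $F:C\to C$ be the Frobenius endomorphism of a model of $C$ over a finite field. Then the smooth projective threefold
\[
Z:=\Bl_{(\Delta\times\{0\})\,\sqcup\,(\Gamma_F\times\{\infty\})}\bigl(C\times C\times\PP^1\bigr)
\]
is not dominated by a finite complex. Such curves $C$ exist for every $p$.
\end{theorem}

Here $\Delta$ is the diagonal and $\Gamma_F$ is the graph of $F$. Thus no nonzero multiple of the fundamental class of $Z$ is represented by a topological cycle. This property passes to all covers, which has the following consequences.

\begin{corollary}\label{cor:main}
Let $Z$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item No projective variety that surjects onto $Z$ is dominated by a finite complex.
\item Every projective variety of dimension at least $3$ over $k$ has a smooth projective alteration $Y$ such that no smooth projective variety with a dominant rational map to $Y$ is dominated by a finite complex.
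\item Let $\mathcal Y$ be a flat proper scheme, with arbitrary singularities, over a DVR of characteristic $0$ with residue field $k$. Then there is no surjective $k$-morphism $\mathcal Y_k\to Z$.
\end{enumerate}
\end{corollary}

The background is Grothendieck's expectation that suitably completed homotopy types of schemes behave like finite polyhedra \cite[p.~45]{Grothendieck}, together with Sullivan's rationality obstruction to lifting \cite[p.~88]{Sullivan}. Hu and Zhang \cite{HZ} recently realized that obstruction. They found smooth projective varieties whose $\QQ_\ell$-cohomology rings have no $\QQ$-form, so that their $\ell$-adic homotopy types are not \emph{equivalent} to completions of finite complexes. Their obstruction comes from a quaternion algebra and disappears over a quadratic extension of $\QQ$. One could therefore still hope for a weaker form of Grothendieck's expectation.

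\begin{question}
Does every smooth projective variety $Y$ over $k$ at least receive a map of nonzero degree from a closed manifold? Is $\widehat Y_\ell$ at least a retract of the $\ell$-completion of a finite complex?
\end{question}

These are the two usual meanings of domination in topology. Theorem~\ref{thm:main} answers the first question. The second also has a negative answer, and the auxiliary threefold of Hu and Zhang is already a counterexample.

\begin{theorem}\label{thm:retract}
Let $X$ be the smooth projective threefold of \cite[\S2]{HZ}, recalled in \S\ref{sec:X}. For every $\ell\neq p$ and every finite CW complex $K$, the pro-space $\widehat X_\ell$ is not a homotopy retract of $\widehat K_\ell$.
\end{theorem}

The ring $H^*(X,\QQ_\ell)$ does not see this. It is defined over a quadratic subfield of $\QQ_\ell$, so by restriction of scalars it is a retract of a ring that has a $\QQ$-form.

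\subsection*{Previous work on topological obstructions}\;

Non-liftable varieties go back to Serre \cite{Serre}. Esnault, Srinivas and Stix \cite{ESS} obtained an obstruction from the fundamental group alone: the action of a deck group on $H^1$ of a finite \'etale cover may fail to be defined over $\QQ$, because of a Schur index equal to $2$. The obstruction of \cite{HZ} also has index $2$. Criteria for an $\ell$-adic homotopy type to be equivalent to a finite complex are studied in \cite{HW}. The proof of Theorem~\ref{thm:main} needs, and produces, unbounded Schur indices in the covers of a single variety.

Van Dobben de Bruyn \cite{vDdB} constructed a surface that is not rationally dominated by any smooth proper liftable variety. His argument uses the complex geometry of the lift, through the theorem of Siu and Beauville. Our example has one more dimension. In exchange, it excludes every continuous map of nonzero degree, whether or not the source has a complex structure.

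The Newton polygons of unramified $\ZZ_p$-towers of curves have been described in general by Cais and Lewis \cite{CL}. The slope estimate of \S\ref{subsec:slopes} belongs to that subject. We give a direct proof of the weak form that we need and claim no novelty for it.

\subsection*{Sketch of the main argument}\;

A complex $K$ mapping to $\widehat Z$ has more degree one classes than $Z$ does: every additive map $H_1(Z,\ZZ_\ell)\to\QQ$ gives one, although no nonzero such map is continuous. The key point is that the two exceptional divisors force these discontinuous classes to obey the same relations with the diagonal and the graph of Frobenius as the continuous ones. To see this, we write the class of each blow-up center as a product of two classes with coefficients in a very general rank one local system and its dual. We then apply a discontinuous derivation of the field $\QQ_\ell$.

Let $C_n\to C$ be the cyclic \'etale cover of degree $p^n$. If $K$ dominates $Z$, integration over $K$ turns discontinuous classes into continuous ones. This yields a $\QQ$-subspace of $H^1(C_n,\QQ_\ell)$ of dimension $O(p^n)$ that spans and is stable under the deck group and Frobenius. On the other hand, $C_n$ has positive Newton slopes of size $O(p^{-n})$. These force the dimension of any such subspace to grow faster than $p^n$.

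For Theorem~\ref{thm:retract}, a retraction yields a Zariski dense family of characters on $K$ that become trivial on $X$. We find a twisted cohomology class that is nonzero on an open part of this family and yet vanishes at the generic character.

\subsection*{Inspirations from complex geometry}\;

Blowing up graphs to make endomorphisms visible in cohomology is Voisin's idea \cite{Voisin}, brought to characteristic $p$ in \cite{HZ}. That tangent vectors to a space of characters act by zero on cohomology at a general character is familiar from Green and Lazarsfeld \cite{GL}. Lemma~\ref{lem:generic} applies this principle to an $\ell$-adic analytic family whose Zariski closure is larger than the family. The last step in the proof of Theorem~\ref{thm:retract} is close in spirit to the rationality of exponential tangent cones of Dimca, Papadima and Suciu \cite{DPS}.

\subsection*{Organization}\;

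In \S\ref{sec:prep} we prove the relations for discontinuous classes. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in \S\ref{sec:Z}, and Theorem~\ref{thm:retract} in \S\ref{sec:X}.

\subsection*{Notation}\;

Cohomology has coefficients in $\QQ_\ell$ when none are shown, and Tate twists are trivialized. We write $\Hom_\ZZ$ for all additive maps, with no continuity condition. We put $U=1+2\ell\ZZ_\ell=\exp(2\ell\ZZ_\ell)$. The class of a point of $\PP^1$, and any pullback of it, is denoted by $\theta$.

\section{Preparatory results}\label{sec:prep}

\subsection{Maps from finite complexes and liftings}\;

We use the following properties of \'etale homotopy types \cite{AM}. A map $f:K\to\widehat Y$ pulls back finite local systems and induces maps on their cohomology, naturally in the coefficients and compatibly with cup products. If $K$ is finite, passing to the limit gives the same for lisse $\ZZ_\ell$-sheaves and $\QQ_\ell$-sheaves. A finite \'etale cover $Y'\to Y$ induces a covering $K'\to K$, possibly disconnected, and a map $K'\to\widehat{Y'}$.

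A finite $\ell$-primary module over a pro-$\ell$ group is an iterated extension of copies of $\FF_\ell$. Hence pro-$\ell$ completion does not change cohomology with coefficients in a character with values in $U$. In particular, a map $K\to\widehat Y_\ell$ suffices to pull back classes with such coefficients.

\begin{lemma}\label{lem:images}
Let $Z$ be a smooth projective variety over $k$, and let $\pi:Y\to Z$ be a surjective morphism. Suppose that $Y$ is either
\begin{enumerate}
\item a projective variety dominated by a finite complex, or
\item the special fiber of a flat proper scheme $\mathcal Y$ over a DVR $R$ of characteristic $0$ with residue field $k$.
\end{enumerate}
Then $Z$ is dominated by a finite complex.
\end{lemma}

\begin{proof}
Let $m=\dim Z$ and let $\eta\in H^2(Z)$ be an ample class. In case (1), put $d=\dim Y$ and let $h$ be an ample class on $Y$. The class $\pi^*\eta^m\cdot h^{d-m}$ has positive degree, so it spans $H^{2d}(Y)$. If it is nonzero on $K$, then so is $\pi^*\eta^m$.

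In case (2), we may assume that $R$ is complete and embed $R$ in $\CC$. After passing to a suitable irreducible component and applying Chow's lemma, we may assume that $\mathcal Y$ is integral and projective, of relative dimension $d$, with a relatively ample class $h$. Proper base change, for finite \'etale covers and for cohomology, shows that $\widehat Y\to\widehat{\mathcal Y}$ is an equivalence. The finite complex $K=\mathcal Y(\CC)$ therefore has a map
\[
K\longrightarrow\widehat{\mathcal Y}\simeq\widehat Y\longrightarrow\widehat Z .
\]
The class $\pi^*\eta^m\cdot h^{d-m}$ has nonnegative degree on each component of $Y$ and positive degree on at least one. Since the trace map of a flat morphism commutes with base change \cite[XVIII, Th\'eor\`eme~2.9]{SGA4}, this class is nonzero on $K$. Hence $\eta^m$ is nonzero on $K$.
\end{proof}

\subsection{Very general characters}\;

We view elements of a group ring $\QQ_\ell[A]$ as functions on the characters of $A$.

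\begin{lemma}\label{lem:density}
Let $A$ be a finitely generated free abelian group, and let $L\subset\Hom_\ZZ(A,2\ell\ZZ_\ell)$ be a $\ZZ_\ell$-submodule that separates the points of $A$. For every nonzero $P\in\QQ_\ell[A]$, the set of $w\in L$ with $P(\exp w)=0$ is closed and nowhere dense in $L$.
\end{lemma}

\begin{proof}
Write $P=\sum c_\gamma\gamma$. The function $w\mapsto\sum c_\gamma\exp w(\gamma)$ is given by a single convergent power series on the polydisc $L$. The characters $w\mapsto\exp w(\gamma)$ of $L$ are pairwise distinct, hence linearly independent. So the power series is nonzero, and it cannot vanish on a nonempty open set.
\end{proof}

\begin{lemma}[Discontinuous classes act by zero]\label{lem:generic}
Let $K$ be a finite CW complex, $T$ a finitely generated free $\ZZ_\ell$-module, and $\xi:H_1(K,\ZZ)\to T$ a homomorphism. There is a continuous character $\chi:T\to U$ such that, for every $a\in\Hom_\ZZ(T,\QQ_\ell)$, cup product with $a\circ\xi\in H^1(K)$ is zero on $H^*(K,\chi\circ\xi)$.
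\end{lemma}

\begin{proof}
Let $A$ be the image of $\xi$, with basis $\gamma_1,\dots,\gamma_m$. The continuous homomorphisms $T\to2\ell\ZZ_\ell$ separate the points of $A$, and $\QQ[A]$ is countable. By Lemma~\ref{lem:density} and Baire's theorem, there is a continuous $\chi:T\to U$ for which $\chi(\gamma_1),\dots,\chi(\gamma_m)$ are algebraically independent over $\QQ$.

Given $a$, there is then a derivation $\delta$ of the abstract field $\QQ_\ell$ with $\delta\chi(\gamma_j)=a(\gamma_j)\chi(\gamma_j)$ for all $j$. It satisfies $\delta\chi(\gamma)=a(\gamma)\chi(\gamma)$ for all $\gamma\in A$. Let $\gamma$ act on $\QQ_\ell[\epsilon]/(\epsilon^2)$ by $\chi(\gamma)(1+\epsilon a(\gamma))$. This gives an exact sequence of local systems of abelian groups on $K$,
\[
0\longrightarrow\QQ_\ell(\chi)\xrightarrow{\ \epsilon\ }\QQ_\ell[\epsilon]/(\epsilon^2)\longrightarrow\QQ_\ell(\chi)\longrightarrow0,
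\]
whose connecting homomorphism is, up to sign, cup product with $a\circ\xi$. The additive map $z\mapsto z+\epsilon\,\delta z$ is an equivariant splitting, because
\[
\chi(\gamma)z+\epsilon\,\delta\bigl(\chi(\gamma)z\bigr)=\chi(\gamma)\bigl(1+\epsilon a(\gamma)\bigr)(z+\epsilon\,\delta z).
\]
So the connecting homomorphism vanishes.
\end{proof}

\subsection{Twisted classes on a blow-up}\;

Let $B$ be a smooth projective surface, $\Gamma\subset B$ a smooth connected curve, and $t\in\PP^1(k)$. Put $B_\Gamma=\Bl_{\Gamma\times\{t\}}(B\times\PP^1)$.

\begin{lemma}[Factoring the class of the center]\label{lem:factor}
To each rank one lisse $\QQ_\ell$-sheaf $\cL$ on $B$ that is trivial on $\Gamma$, one can attach classes $x(\cL),y(\cL)\in H^2(B_\Gamma,\cL)$ with the following properties.
\begin{enumerate}
\item The product $x(\cL)\,y(\cM)$ is pulled back from $H^4(B\times\PP^1,\cL\otimes\cM)$.
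\item The product $x(\cL)\,y(\cL^{-1})$ is a nonzero scalar multiple of $[\Gamma]\,\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i:D\hookrightarrow B_\Gamma$ be the strict transform of $\Gamma\times\PP^1$, and let $j:D'\hookrightarrow B_\Gamma$ be the exceptional divisor. Both map to $\Gamma$, so a trivialization of $\cL|_\Gamma$ trivializes $\cL$ on both. Fix one, and define $x(\cL)=i_*1$ and $y(\cL)=j_*1$ using the Gysin maps.

We have $D\cong\Gamma\times\PP^1$, and $D'$ meets $D$ transversally in $\Gamma\times\{t\}$. Hence $i^*y(\cM)\in H^2(D,\cM)\cong H^2(D)$ is the class of $\Gamma\times\{t\}$. This is also the class of $\Gamma\times\{t'\}$ for any $t'\neq t$. By the projection formula, $x(\cL)\,y(\cM)=i_*i^*y(\cM)$ is the Gysin class of $\Gamma\times\{t'\}$ with coefficients in $\cL\otimes\cM$. The blow-up is an isomorphism near that curve, so this class is the pullback of the corresponding Gysin class on $B\times\PP^1$. Both assertions follow.
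\end{proof}

\begin{proposition}\label{prop:relation}
Let $Y\to B_\Gamma$ be a morphism of varieties, and let $f:K\to\widehat Y_\ell$ be a map from a finite CW complex. Let $T$ be a finitely generated free $\ZZ_\ell$-module and $\psi:\pi_1(B)\to T$ a continuous homomorphism that is trivial on $\pi_1(\Gamma)$. Write $\xi:H_1(K,\ZZ)\to T$ for the induced map. Then
\[
f^*\bigl([\Gamma]\,\theta\bigr)\cdot(a\circ\xi)=0
\qquad\text{for every }a\in\Hom_\ZZ(T,\QQ_\ell).
\]
\end{proposition}

\begin{proof}
Take $\chi$ as in Lemma~\ref{lem:generic} and let $\cL$ be the sheaf of $\chi\circ\psi$. Then $a\circ\xi$ annihilates $f^*x(\cL)$. Now apply Lemma~\ref{lem:factor}(2).
\end{proof}

\section{The threefold $Z$}\label{sec:Z}

\subsection{Construction of the curve and its tower}\;

By Lenstra and Oort \cite{LO}, every symmetric Newton polygon that is not supersingular belongs to a simple abelian variety over $k$. Take a simple abelian surface with slopes $0,\frac12,\frac12,1$. It is isogenous to a principally polarized one, and a simple principally polarized abelian surface is the Jacobian of a smooth curve \cite{OU}. So curves as in Theorem~\ref{thm:main} exist for every $p$.

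Fix such a curve $C$, with Jacobian $J$ and Frobenius $F$ of degree $q$. Since the $p$-rank is one, the maximal pro-$p$ quotient of $\pi_1(C)$ is procyclic, and therefore equals $T_pJ=\varprojlim J[p^n](k)\cong\ZZ_p$. Let
\[
\pi_n:C_n\longrightarrow C
\]
be the resulting connected \'etale cover with group $G_n=\ZZ/p^n$. The maximal pro-$p$ quotient of $\pi_1(C_n)$ is $p^n\ZZ_p$, so $C_n$ again has $p$-rank one.

The universal homeomorphism $F$ acts on $T_pJ$ by a unit $u\in\ZZ_p^\times$. This unit is not a root of unity, because $F^m-1$ is an isogeny of $J$ for each $m\geq1$. The pullback of $C_n$ along $F$ is isomorphic to $C_n$. So $F$ lifts to a morphism $F_n:C_n\to C_n$ of degree $q$, and
\begin{equation}\label{eqn:commute}
F_n\circ\gamma=\gamma^u\circ F_n\qquad(\gamma\in G_n).
\end{equation}
Let
\[
\mathcal A_n\subset\End(\Pic^0C_n)\otimes\QQ
\]
be the $\QQ$-algebra generated by the pullbacks along $F_n$ and along the elements of $G_n$. It acts faithfully on $H^1(C_n)$. Define $d_n$ to be the least $\QQ$-dimension of a faithful $\mathcal A_n$-module. We will bound $d_n$ from above using a finite complex, and from below using crystalline cohomology.

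\subsection{Recovering a rational module from a finite complex}\;

\begin{proposition}[The upper bound]\label{prop:upper}
Suppose that $f:K\to\widehat Z$ is nonzero on $H^6(Z)$, where $K$ is a finite CW complex with $c$ one-cells. Then $d_n\leq c\,p^n$ for all $n$.
\end{proposition}

We first fix notation for the proof. Let $Z_n\to Z$ be the pullback of $C_n\times C_n\to C\times C$. It is the blow-up of $C_n\times C_n\times\PP^1$ along the pairwise disjoint curves $\Gamma_h\times\{0\}$ for $h\in G_n$ and $\Gamma_h\times\{\infty\}$ for $h\in G_nF_n$. Let $K_n\to K$ be the induced covering, with group $G_n\times G_n$. Put
\[
T=H_1(C_n,\ZZ_\ell),\qquad H=H^1(C_n),\qquad H^\delta=\Hom_\ZZ(T,\QQ_\ell).
\]
Thus $H\subset H^\delta$ is the subspace of continuous maps. A morphism $h:C_n\to C_n$ acts on $H^\delta$ by $h^*a=a\circ h_*$.

The two projections of $Z_n$ to $C_n$ give homomorphisms $\xi_1,\xi_2:H_1(K_n,\ZZ)\to T$. For $a\in H^\delta$, write $a_i=a\circ\xi_i\in H^1(K_n)$. Let $\omega\in H^2(C_n)$ be the class of a point, and define the perfect pairing on $H$ by $vw=\langle v,w\rangle\omega$. We write $\omega_1,\omega_2\in H^2(K_n)$ for the two pullbacks of $\omega$, and keep the names $[\Gamma_h]$ and $\theta$ for their pullbacks to $K_n$.

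\begin{lemma}\label{lem:relations}
For $a\in H^\delta$ and $h\in G_n\cup G_nF_n$, the following hold in $H^*(K_n)$:
\begin{align}
a_1\,\omega_1=a_2\,\omega_2&=0,\label{eqn:point}\\
\bigl((h^*a)_1-a_2\bigr)\,[\Gamma_h]\,\theta&=0.\label{eqn:graph}
\end{align}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:generic} to $\xi_i$, and let $\cL$ be the sheaf on $C_n$ of the resulting character. The Euler characteristic of $\cL$ is negative, so $H^1(C_n,\cL)\neq0$. By Poincar\'e duality, $\omega=xy$ with $x\in H^1(C_n,\cL)$ and $y\in H^1(C_n,\cL^{-1})$. Since $a_i$ annihilates the pullback of $x$ along the $i$-th projection, we get \eqref{eqn:point}.

The centers of the blow-up are disjoint, so $Z_n$ maps to the blow-up along any one of them. Equation \eqref{eqn:graph} is therefore Proposition~\ref{prop:relation} for $\Gamma=\Gamma_h$ and $\psi=h_*\mathrm{pr}_{1*}-\mathrm{pr}_{2*}$.
\end{proof}

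\begin{proof}[Proof of Proposition~\ref{prop:upper}]
The map $H^6(K)\to H^6(K_n)$ is injective, so $\omega_1\omega_2\theta\neq0$. Choose a linear form $\mu:H^6(K_n)\to\QQ_\ell$ with $\mu(\omega_1\omega_2\theta)=1$. Define $\QQ_\ell$-linear maps $\rho_1,\rho_2:H^\delta\to H$ by
\[
\langle\rho_1a,v\rangle=\mu(a_1v_1\,\omega_2\,\theta),\qquad
\langle\rho_2a,v\rangle=\mu(a_2v_2\,\omega_1\,\theta)\qquad(v\in H).
\]
Both restrict to the identity on $H$.

Let $h\in G_n\cup G_nF_n$. The K\"unneth decomposition of its graph has the form
\[
[\Gamma_h]=\deg(h)\,\omega_1+\omega_2+\sum_j w^{(j)}_1z^{(j)}_2,\qquad w^{(j)},z^{(j)}\in H.
\]
For $a\in H^\delta$ and $v\in H$, the class $a_1v_1w_1^{(j)}$ is a multiple of $a_1\omega_1$, and $a_2v_2z_2^{(j)}$ is a multiple of $a_2\omega_2$. So \eqref{eqn:point} gives
\begin{equation}\label{eqn:simplify}
a_1v_1[\Gamma_h]=a_1v_1\,\omega_2,\qquad
a_2v_2[\Gamma_h]=\deg(h)\,a_2v_2\,\omega_1.
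\end{equation}
Applying \eqref{eqn:graph} to $a$ and to $v$, we find
\[
(h^*a)_1(h^*v)_1[\Gamma_h]\,\theta=a_2v_2[\Gamma_h]\,\theta.
\]
Simplify both sides by \eqref{eqn:simplify} and apply $\mu$. The result is
\[
\langle\rho_1h^*a,h^*v\rangle=\deg(h)\,\langle\rho_2a,v\rangle=\langle h^*\rho_2a,h^*v\rangle.
\]
As $h^*$ is bijective on $H$, this means $\rho_1h^*=h^*\rho_2$. The case $h=\mathrm{id}$ shows that $\rho_1=\rho_2$. Call this map $\rho$; it commutes with every $h^*$.

Now consider the $\QQ$-subspace
\[
S:=\rho\bigl(\Hom_\ZZ(T,\QQ)\bigr)\subset H.
\]
It is stable under every $h^*$, so it is an $\mathcal A_n$-module. Let $A\subset T$ be the image of $\xi_1$. The value $\rho a=\rho_1a$ depends only on $a|_A$, so $\dim_\QQ S\leq\operatorname{rank}A$. Since $A$ is finitely generated and every homomorphism $A\to\QQ$ extends to $T$, each $v\in H$ agrees on $A$ with a $\QQ_\ell$-linear combination of elements of $\Hom_\ZZ(T,\QQ)$. As $v=\rho v$, it follows that $S$ spans $H$. Hence $S$ is faithful.

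Finally, $\xi_1$ factors through the first homology of $K_n/(1\times G_n)$. This is a covering of $K$ of degree $p^n$, so it has $c\,p^n$ one-cells. Thus $\operatorname{rank}A\leq c\,p^n$.
\end{proof}

\subsection{Small slopes in the tower}\label{subsec:slopes}\;

Let $W=W(k)$ and $D_n=H^1_{\mathrm{crys}}(C_n/W)$. We write $\varphi$ and $V$ for the semilinear Frobenius and Verschiebung operators on $D_n$. They commute with the action of $\mathcal A_n$ on $D_n[1/p]$. Recall that $D_n/VD_n=H^1(C_n,\OO)$, and that $\varphi$ induces the absolute Frobenius on this space.

\begin{lemma}[The $a$-numbers are bounded]\label{lem:anumber}
There is an integer $b\geq1$ such that $\dim_kD_n/(VD_n+\varphi D_n)\leq b$ for all $n$.
\end{lemma}

\begin{proof}
Let $\mathcal B=\mathrm{Fr}_*\OO_C/\OO_C$, where $\mathrm{Fr}$ is the absolute Frobenius. The formation of $\mathcal B$ commutes with \'etale base change. The dimension in question equals that of the kernel of Frobenius on $H^1(C_n,\OO)$, which is
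\[
h^0(C_n,\pi_n^*\mathcal B)=h^0(C,\mathcal B\otimes\pi_{n*}\OO_{C_n}).
\]
Raynaud's theorem \cite[Th\'eor\`eme~4.1.1]{Raynaud} states that $H^0(C,\mathcal B\otimes L)$ and $H^1(C,\mathcal B\otimes L)$ vanish for general $L\in J=\Pic^0C$. Near the origin of $J$, the cohomology of $\mathcal B$ twisted by a Poincar\'e bundle is therefore computed, compatibly with base change, by a square matrix $\Phi$ over $\OO_{J,0}$ with $\det\Phi\neq0$.

The sheaf $\pi_{n*}\OO_{C_n}$ is an invertible $\OO_C\otimes k[G_n]$-module, that is, a line bundle on $C\times\mu_{p^n}$, where $\mu_{p^n}=\Spec k[G_n]$. Its classifying map is the homomorphism $\mu_{p^n}\to J$ attached to the torsor $C_n$ by Cartier duality \cite[III, \S4]{Milne}. This homomorphism is injective because $C_n$ is connected. As $n$ varies, we obtain an embedding of the formal multiplicative group in $J$, and so a local homomorphism $\OO_{J,0}\to k[[t]]$.

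The Zariski closure of this formal subgroup is an abelian subvariety of positive dimension. It equals $J$, since $J$ is simple. So $\OO_{J,0}\to k[[t]]$ is injective, and the image of $\det\Phi$ has some finite order $b'$. By the theory of elementary divisors, the kernel of $\Phi$ over $k[G_n]=k[t]/(t^{p^n})$ has dimension at most $b'$ for every $n$. Take $b=\max(b',1)$.
\end{proof}

Fix $n\geq1$, and put $e=(p-1)p^{n-1}$ and $r=2g-2$. Let $N$ be the image of $D_n$ under the projection of $D_n[1/p]$ onto the summand where $G_n$ acts through faithful characters. Up to isogeny, $N$ is the Dieudonn\'e module of the complement of $\Pic^0C_{n-1}$ in $\Pic^0C_n$. This abelian variety has dimension $re/2$ by Riemann--Hurwitz, and it has $p$-rank zero. Therefore:
\begin{itemize}
\item $N$ is free of rank $r$ over the DVR $W[\zeta]$, where $\zeta$ is a primitive $p^n$-th root of unity;
\item $\dim_kN/VN=re/2$;
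\item the smallest slope $\lambda$ of $N$ satisfies $0<\lambda\leq\frac12$.
\end{itemize}

\begin{lemma}\label{lem:slope}
We have $\lambda e\leq rb$.
\end{lemma}

\begin{proof}
Let $\varpi=\zeta-1$, so that $v(\varpi)=1/e$ when $v(p)=1$, and let $j=\lceil\lambda e\rceil$. We claim that
\begin{equation}\label{eqn:katz}
\varphi^rN\subset\varpi^jN.
\end{equation}
This is a form of Katz's slope estimate \cite[\S\S1.4--1.5]{Katz}. Given $0\neq x\in N$, take the least $s\leq r$ for which there is a relation $\varphi^sx=\sum_{i<s}c_i\varphi^ix$ with $c_i\in W[\zeta][1/p]$. The span of the $\varphi^ix$ is a $\varphi$-module with a cyclic vector, so its slopes are given by the Newton polygon of this relation \cite[Chapter~14]{Kedlaya}. In particular, its smallest slope is $\min_iv(c_i)/(s-i)$. Hence $v(c_i)\geq\lambda$ for all $i$. Thus $\varphi^sx\in\varpi^jN$, and \eqref{eqn:katz} follows.

The $W[\zeta]$-module $N/VN$ has length $re/2$ and is generated by $r$ elements, so it has a cyclic summand of length at least $e/2$. By \eqref{eqn:katz},
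\[
\lambda e\leq\min(j,e/2)\leq\dim_kN/(VN+\varpi^jN)\leq\dim_kD_n/(VD_n+\varphi^rD_n).
\]
The last space is the cokernel of the $r$-th iterate of Frobenius on $H^1(C_n,\OO)$. By Lemma~\ref{lem:anumber}, its dimension is at most $rb$.
\end{proof}

\subsection{The obstruction to domination}\;

\begin{proposition}[The lower bound]\label{prop:lower}
Let $m_n$ be the order of $u$ in $(\ZZ/p^n)^\times$. For $n\geq1$,
\[
d_n\geq\frac{(p-1)p^{n-1}\,m_n}{r^2b}.
\]
In particular, $d_n/p^n\to\infty$.
\end{proposition}

\begin{proof}
For a finite morphism $h:C_n\to C_n$, the Rosati adjoint of $h^*$ is $h_*=\deg(h)\,(h^*)^{-1}$, which is a polynomial in $h^*$. So $\mathcal A_n$ is stable under a positive involution, and is therefore semisimple.

Let $N_\lambda$ be the slope $\lambda$ part of $N[1/p]$. It is stable under $\mathcal A_n$ by \eqref{eqn:commute}. Its dimension over $W[1/p]$ is at most $re$. A simple isocrystal of slope $\lambda$ has dimension equal to the denominator of $\lambda$, which is at least $1/\lambda$. By the Dieudonn\'e--Manin classification and Lemma~\ref{lem:slope}, the number of simple summands of $N_\lambda$ is thus at most
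\[
re\lambda\leq r^2b.
\]
Let $\overline{\mathcal A}$ be the image of $\mathcal A_n\otimes\QQ_p$ in the endomorphism algebra of this isocrystal. It is semisimple, and any family of nonzero orthogonal idempotents in it has at most $r^2b$ members. So $\overline{\mathcal A}$ is a direct sum of at most $r^2b$ simple left ideals.

On the other hand, $\overline{\mathcal A}$ contains the field $\QQ_p(\zeta)$ of degree $e$. By \eqref{eqn:commute}, conjugation by $F_n^*$ induces an automorphism of this field of order $m_n$. The subspaces $\QQ_p(\zeta)(F_n^*)^i$, for $0\leq i<m_n$, are pairwise non-isomorphic simple $\QQ_p(\zeta)$-bimodules, so their sum is direct. Hence $\dim_{\QQ_p}\overline{\mathcal A}\geq e\,m_n$.

It follows that $\mathcal A_n\otimes\QQ_p$ has a simple module of dimension at least $e\,m_n/(r^2b)$. If $S$ is a faithful $\mathcal A_n$-module, then $S\otimes\QQ_p$ is faithful over the semisimple algebra $\mathcal A_n\otimes\QQ_p$, and so contains every simple module. This proves the inequality. Since $u$ is not a root of unity, $m_n\to\infty$.
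\end{proof}

Propositions~\ref{prop:upper} and~\ref{prop:lower} are incompatible for large $n$. So no map $f$ as in Proposition~\ref{prop:upper} exists for any $\ell$, and Theorem~\ref{thm:main} is proved.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Parts (1) and (3) follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:images}.

For (2), choose an abelian threefold $A$ and finite surjections $Z\to\PP^3$ and $A\to\PP^3$. Let $Z'$ be a three-dimensional reduced irreducible component of $Z\times_{\PP^3}A$. It is finite and surjective over both factors. Given a projective variety $Y_0$ of dimension at least $3$, intersect $Y_0\times Z'$ with three general very ample divisors. The result is a variety of dimension $\dim Y_0$ that surjects onto $Y_0$ and onto $Z'$. Let $Y$ be a smooth projective alteration of it \cite{deJong}.

If $Y'$ is smooth and projective and $Y'\dashrightarrow Y$ is dominant, then the induced rational map $Y'\dashrightarrow A$ is a morphism. Since $Z'\to A$ is finite and $Y'$ is normal, $Y'\dashrightarrow Z'$ is a morphism too. So $Y'$ surjects onto $Z$, and (1) applies.
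\end{proof}

\section{The supersingular threefold $X$}\label{sec:X}

\subsection{An equivariant projection}\;

We recall the threefold of \cite[\S2]{HZ}, which is called $Z$ there. Let $E/k$ be a supersingular elliptic curve, and let $\alpha,\beta\in\End(E)$ generate the quaternion division algebra $\mathcal D=\End(E)\otimes\QQ$. Put $\Gamma_\infty=\{0\}\times E$, and write $\Gamma_\gamma\subset E\times E$ for the graph of $\gamma\in\{0,1,\alpha,\beta\}$. Then $X$ is a blow-up of $E\times E\times\PP^1$ along finitely many disjoint curves $\Gamma_\gamma\times\{t\}$, in which each of the five labels $\gamma$ occurs. The number of times each label occurs will not matter.

Suppose, for a contradiction, that there are a finite CW complex $K$ and maps
\[
\widehat X_\ell\xrightarrow{\ s\ }\widehat K_\ell\xrightarrow{\ f\ }\widehat X_\ell
\]
with $f\circ s$ homotopic to the identity. We may take $K$ connected, and we fix base points. As in \S\ref{sec:Z}, put $T=H_1(E,\ZZ_\ell)$, $H=H^1(E)$ and $H^\delta=\Hom_\ZZ(T,\QQ_\ell)$. Define $\xi_i:H_1(K,\ZZ)\to T$ and $a_i=a\circ\xi_i$ using $f$ and the two projections. Note that $H^1(X)=H\oplus H$.

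\begin{lemma}\label{lem:separate}
The elements $a\in H^\delta$ with $s^*a_1=0$ separate the points of $T$.
\end{lemma}

\begin{proof}
Apply $s^*$ to the relations of Proposition~\ref{prop:relation}. In $H^*(X)$ we obtain
\[
[\Gamma_\infty]\,\theta\cdot s^*a_1=0,\qquad
[\Gamma_\gamma]\,\theta\cdot s^*\bigl((\gamma^*a)_1-a_2\bigr)=0\quad(\gamma\neq\infty).
\]
A class in $H^1(X)$ that is annihilated by $[\Gamma_\gamma]\,\theta$ restricts to zero on $\Gamma_\gamma$. This follows from Poincar\'e duality on $\Gamma_\gamma$ and the surjectivity of $H^1(E\times E)\to H^1(\Gamma_\gamma)$.

The labels $\infty$ and $0$ therefore give $s^*a_1=(\rho_1a,0)$ and $s^*a_2=(0,\rho_2a)$ for some $\QQ_\ell$-linear maps $\rho_i:H^\delta\to H$. The other labels give $\rho_1\gamma^*=\gamma^*\rho_2$. Hence $\rho_1=\rho_2$, and the kernel of this map is stable under $\mathcal D$ and has codimension at most $2$ in $H^\delta$.

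Let $M\subset T\otimes\QQ$ be the set of vectors killed by all of $\ker\rho_1$. It is a $\mathcal D$-module. Vectors of $T\otimes\QQ$ that are independent over $\QQ$ define linear forms on $H^\delta$ that are independent over $\QQ_\ell$. So $\dim_\QQ M\leq2$. A nonzero $\mathcal D$-module has dimension at least $4$, and therefore $M=0$.
\end{proof}

\subsection{The obstruction to a retraction}\;

Let $A\subset T$ be the image of $\xi_1$. It is dense, because $f$ is surjective on pro-$\ell$ fundamental groups. Put $R=\QQ_\ell[A]$, a Laurent polynomial ring. Through $\xi_1$, we regard $R$ and every character $\chi:A\to U$ as local systems on $K$. Evaluation at $\chi$ gives a map
\[
H^*(K,R)\longrightarrow H^*(K,\chi),\qquad z\longmapsto z(\chi).
\]

\begin{lemma}\label{lem:torsion}
There is an $R$-torsion class $z\in H^4(K,R)$ with $s^*z(1)\neq0$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the group of continuous characters $T\to U$, which we identify with their restrictions to $A$. Each $\chi\in\mathcal C$ defines, through the first projection, a sheaf on $E\times E$ that is trivial on $\Gamma_\infty$. Let $x(\chi),y(\chi)\in H^2(K,\chi)$ be the pullbacks by $f$ of the classes of Lemma~\ref{lem:factor}. A nontrivial rank one lisse sheaf on $E$ has no cohomology. So that lemma and the K\"unneth formula give
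\begin{equation}\label{eqn:xy}
x(\chi)\,y(\chi')=0\ \text{ if }\chi\chi'\neq1,
\qquad
s^*\bigl(x(\chi)\,y(\chi^{-1})\bigr)\neq0.
\end{equation}

Let $Q$ be the fraction field of $R$, and set
\[
P=\bigcap_{\chi'\in\mathcal C}\ker\Bigl(H^2(K,Q)\xrightarrow{\ \cdot\,y(\chi')\ }H^4(K,Q\otimes\chi')\Bigr).
\]
Since $H^2(K,Q)$ is finite-dimensional over $Q$, finitely many characters $\chi_1,\dots,\chi_m$ already cut out $P$. Choose classes $z_j\in H^2(K,R)$ that form a basis of $P$.

The cochain complexes involved are finite complexes of finitely generated free $R$-modules. After inverting a suitable nonzero $h\in R$, their cohomology modules become free, as does the cokernel of $H^2(K,R)\to\bigoplus_iH^4(K,R\otimes\chi_i)$, and the $z_j$ generate the kernel of this map. So whenever $h(\chi)\neq0$, the classes $z_j(\chi)$ span the subspace of $H^2(K,\chi)$ annihilated by $y(\chi_1),\dots,y(\chi_m)$.

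By Lemma~\ref{lem:density}, we can choose $\chi\in\mathcal C$ with $h(\chi)\neq0$ and $\chi\chi_i\neq1$ for all $i$. By \eqref{eqn:xy}, the class $x(\chi)$ is a linear combination of the $z_j(\chi)$, and for some $j$ we have
\[
s^*\bigl(z_j(\chi)\,y(\chi^{-1})\bigr)\neq0.
\]
The class $z_j\,y(\chi^{-1})\in H^4(K,R\otimes\chi^{-1})$ is torsion, because $z_j$ lies in $P$. The ring automorphism $\gamma\mapsto\chi(\gamma)\gamma$ of $R$ identifies the local system $R\otimes\chi^{-1}$ with $R$, and it turns evaluation at $\chi$ into evaluation at $1$. Let $z$ be the image of $z_j\,y(\chi^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:retract}]
Let
\[
L=\bigl\{a|_A:\ a\in H^\delta,\ s^*a_1=0,\ a(A)\subset2\ell\ZZ_\ell\bigr\}.
\]
By Lemma~\ref{lem:separate}, this $\ZZ_\ell$-module separates the points of $A$. For $w=a|_A\in L$, the character $\exp w$ pulls back under $s$ to $\exp(s^*a_1)=1$. So $s^*$ maps $H^4(K,\exp w)$ to $H^4(X)$, and it does the same with $\ZZ_\ell$- and $\ZZ/\ell^n$-coefficients.

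Take $z$ as in Lemma~\ref{lem:torsion}, scaled so that it is represented by a cocycle with coefficients in $\ZZ_\ell[A]$. If $\exp w\equiv1\pmod{\ell^n}$, the values of this cocycle at $\exp w$ and at $1$ agree modulo $\ell^n$. Their images under $s^*$ then agree in $H^4(X,\ZZ/\ell^n)$. Thus $s^*z(\exp w)$ tends to $s^*z(1)\neq0$ as $w\to0$ in $L$. In particular, $z(\exp w)\neq0$ for all $w$ in a neighborhood of $0$.

A nonzero element of $R$ that annihilates $z$ must therefore vanish at $\exp w$ for all these $w$. This contradicts Lemma~\ref{lem:density}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:retract} concerns the $\ell$-completion alone, whereas the proof of Theorem~\ref{thm:main} uses covers of $p$-power degree. We do not know whether Theorem~\ref{thm:main} remains true for maps to $\widehat Z_\ell$. Both proofs need an infinite fundamental group, and they say nothing about simply connected varieties. Curves lift, so they are dominated by finite complexes; we do not know whether all smooth projective surfaces are.
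\end{remark}

\end{document}
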